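\documentclass[11pt]{amsart}
\usepackage{amssymb,a4wide}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\la}{\mathfrak l}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\RSK}{\mathcal{RSK}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title[RSK-standard modules via shadow lines]{A short proof of Gurevich's theorem on RSK-standard modules, via shadow lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gurevich proved that the RSK-standard module $\Gamma(\m)$ of a type $A$ quiver Hecke algebra has simple head $L_\m$, that $L_\m$ occurs in it only once, and that all other composition factors lie in positive degrees. We give a short proof. The Cauchy--Binet formula expresses the product of a quantum minor and a PBW monomial as a sum over lattice paths. In the case we need, exactly one term survives at $q=0$, namely the shadow lines that define RSK. The theorem then follows from general properties of real simple modules. The quotient theorem of Gurevich and Lapid, which is an input to the original proof, is reproved along the way.
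\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
Modules are finite-dimensional graded modules over the quiver Hecke algebras of type $A_\infty$ over $\mathbb C$, with the conventions of \cite{G}. The simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$, where the $\epsilon_i$ are orthonormal. Let $K$ be the Grothendieck ring, with $[X][Y]=[X\circ Y]$ and $q[X]=[X\langle1\rangle]$.

A \emph{segment} is a pair of integers $v=(a,b)$ with $a<b$. It stands for $\Delta(a,b-1)$ in \cite{G}. The module $L_v$ is one-dimensional and lies in degree $0$; it has word $(b-1,\dots,a)$ and weight $\epsilon_a-\epsilon_b$. A \emph{multisegment} $\m$ is a finite multiset of segments, with multiplicities $\m_v$ and cardinality $|\m|$. Order pairs of integers by their second coordinate, and then by their first. Let $\KR(\m)$ be the convolution of the modules $L_v^{\circ \m_v}\langle\binom{\m_v}2\rangle$ in increasing order. It has a self-dual simple head $L_\m$, and the classes $[L_\m]$ form a $\Z[q^{\pm1}]$-basis of $K$ \cite[Theorem 7.2]{KR}.

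Write $(a,b)\ll(c,d)$ if $a<c$ and $b<d$. A \emph{ladder} is a nonempty $\ll$-chain of segments. We recall the definition of RSK from \cite{GL}. Split $\m\neq0$ into \emph{layers}: the first consists of all $\ll$-maximal members of $\m$, with their multiplicities; the second consists of the maximal members of what remains; and so on. A layer can be listed as
\begin{equation}\label{layer}
(a_1,b_1),\dots,(a_r,b_r),\qquad a_1\ge\dots\ge a_r,\quad b_1\le\dots\le b_r .
\end{equation}
It contributes $(a_1,b_r)$ to a multisegment $\la(\m)$, and $(a_2,b_1),\dots,(a_r,b_{r-1})$ to a multisegment $\m'$. Every member of a layer is $\ll$ some member of each earlier layer, so $\la(\m)$ is a ladder. Set $\RSK(0)=\emptyset$ and $\RSK(\m)=(\la(\m),\RSK(\m'))$.

Let $C(\m,\n)$ count, with multiplicity, the pairs $(a,b)\in\m$, $(c,d)\in\n$ with $a=d$. Put $\sigma(\m,\n)=|\n|-C(\m,\n)$. If $\RSK(\m)=(\la_1,\dots,\la_\omega)$, the \emph{RSK-standard module} is
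\[
\Gamma(\m)=L_{\la_1}\circ\dots\circ L_{\la_\omega}\langle s(\m)\rangle,
\qquad s(\m)=\sum_{i<j}\sigma(\la_i,\la_j).
\]

\begin{maintheorem}[Gurevich \cite{G}]
For every multisegment $\m\ne0$, the head of $\Gamma(\m)$ is $L_\m$, and
\[
[\Gamma(\m)]\in[L_\m]+\sum_{\n\ne\m}q\,\Z_{\ge0}[q]\,[L_\n].
\]
\end{maintheorem}

In \cite{G} the shift is written $-d(\m)$. It is the shift that makes $L_\m$ a graded quotient, and it is computed afterwards. The statement above includes that computation: $d(\m)=-s(\m)$.

\subsection*{Previous work}
Gurevich and Lapid \cite{GL} introduced these modules for $p$-adic $GL_n$. In our language, they proved that $L_\m$ is the head of $L_{\la(\m)}\circ L_{\m'}$ up to shift. Their proof uses a recursion of Lapid and M\'inguez, and a commutation theorem for the Knuth and M\oe glin--Waldspurger algorithms.

Gurevich \cite{G} transports that result through the Bernstein and Rouquier equivalences. He finds the degree of the head by analysing a Mackey filtration, using indicator modules, spherical modules, restrictions of ladder modules and the inverse RSK algorithm. He concludes with the theory of normal sequences. This is the only proof of the Theorem that I know of, and it is the one cited in the recent paper \cite{FR}. Droschl \cite{D} has since obtained general geometric formulas for heads and R-matrix degrees, using vanishing cycles; we do not need them.

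\subsection*{What is new}
The proof is new. One identity (Proposition~\ref{pieri}), read at $q=0$, replaces both the Gurevich--Lapid theorem and Gurevich's degree computation. It also shows that ladder modules are real. We use no $p$-adic groups, no result of \cite{G} or \cite{GL}, and nothing about RSK beyond the definition above.

Besides textbook facts on quantum matrices and on $K$, we cite the general properties of real modules listed in Section~\ref{end}, and the positivity property (P) below. These properties are also inputs to \cite{G}, and they hold in every symmetric type. Let $K_+=\bigoplus_\n\Z[q][L_\n]$, and write $\equiv$ for congruence modulo $qK_+$.
\begin{itemize}
\item[(P)] \emph{If $X$ has simple head $L_\n\langle h\rangle$, then $q^{-h}[X]\equiv[L_\n]$.} See \cite[Lemma 7.5]{M} and \cite[\S4.2]{KKKO2}.
\end{itemize}

Several ideas are borrowed. Leclerc and Thibon \cite{LT} showed, using crystal bases, that quantum straightening becomes the Robinson--Schensted correspondence at $q=0$. Congruence \eqref{bitab} is a form of their theorem, which we prove directly. The representation in Section~\ref{paths} is a tensor product of $q$-oscillators in the style of Soibelman. Such representations were related to PBW bases in \cite{KOY}, and our vertex weights are a variant of those in \cite{BS}. Shadow lines are due to Viennot \cite{V}, and the description of RSK by local rules is due to Fomin.

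\section{Multiplying by a quantum minor}\label{paths}

A matrix $(t_{ab})$ over a $\Z[q^{\pm1}]$-algebra is a \emph{$q$-matrix} if all expressions of the following forms vanish, where $a<c$ and $b<d$ whenever both letters occur:
\begin{align*}
r_1&=t_{ab}t_{ad}-q\,t_{ad}t_{ab}, & r_3&=t_{cb}t_{ad}-t_{ad}t_{cb},\\
r_2&=t_{ab}t_{cb}-q\,t_{cb}t_{ab}, & r_4&=t_{cd}t_{ab}-t_{ab}t_{cd}-(q^{-1}-q)\,t_{ad}t_{cb}.
\end{align*}
Its \emph{minor} with rows $I=\{a_1<\dots<a_k\}$ and columns $J=\{b_1<\dots<b_k\}$ is
\begin{equation}\label{minor}
D_{I,J}=\sum_{w\in S_k}(-q)^{\ell(w)}t_{a_{w(1)}b_1}\cdots t_{a_{w(k)}b_k}
=\sum_{w\in S_k}(-q)^{-\ell(w)}t_{a_{w(k)}b_k}\cdots t_{a_{w(1)}b_1}.
\end{equation}
For the ladder $\la=\{(a_1,b_1),\dots,(a_k,b_k)\}$ we write $D_\la=D_{I,J}$. If $X,Y$ are $q$-matrices and the entries of $X$ commute with those of $Y$, then $XY$ is a $q$-matrix, and the Cauchy--Binet formula $D_{I,J}(XY)=\sum_HD_{I,H}(X)D_{H,J}(Y)$ holds.

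After a translation, the coordinates of the segments under consideration lie in $[n]=\{1,\dots,n\}$. Let $A$ be the $\Z[q^{\pm1}]$-algebra with generators $t_v$, $v\in[n]^2$, and relations $r_1,\dots,r_4$. It has a basis of ordered monomials
\[
t^M=\prod_{v\ \text{increasing}}q^{\binom{M_v}2}\,t_v^{M_v},
\]
where $M$ runs over the finite multisets in $[n]^2$. For these standard facts see \cite[\S9.2]{KS} and \cite[Chapters 3--4]{PW}. Let $A_+$ be the $\Z[q]$-span of the $t^M$. In $A$, the symbol $\equiv$ means congruence modulo $qA_+$.

Draw $[n]^2$ as a grid in matrix coordinates, with row $1$ in the north and column $1$ in the west. Each vertex has four edges $\mathsf W,\mathsf N,\mathsf S,\mathsf E$. An \emph{$(I,J)$-state} is a set $P$ of edges with two properties. First, its boundary edges are exactly the west ends of the rows in $I$ and the north ends of the columns in $J$. Second, at each vertex it has one of the six types below.
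\[
\begin{array}{l|cccccc}
\text{edges of $P$ at $v$}&\emptyset&\mathsf{WE}&\mathsf{SN}&\mathsf{WN}&\mathsf{SE}&\mathsf{WSNE}\\ \hline
\text{weight}&q^m&1&1&1&1-q^{2m}&-q^{m+1}\\
\text{new multiplicity}&m&m&m&m+1&m-1&m
\end{array}
\]
Given $M$, read the table at each vertex $v$ with $m=M_v$. Let $w(P,M)\in\Z[q]$ be the product of the weights, and let $P(M)$ be the multiset with the new multiplicities. A negative multiplicity can arise only when $w(P,M)=0$, and we omit such terms.

\begin{proposition}\label{pieri}
For all $M$ and all $I,J\subseteq[n]$ of equal size,
\[
q^{|M|}D_{I,J}\,t^M=\sum_{(I,J)\text{-states }P}w(P,M)\,t^{P(M)}.
\]
\end{proposition}

For example, the two paths from row $2$ to column $2$ give $q\,t_{22}t_{11}=q\,t_{11}t_{22}+(1-q^2)t_{21}t_{12}$.

\begin{proof}
We construct an $A$-module in which the formula holds, and then identify it with $A$. Let $F$ be the free $\Z[q^{\pm1}]$-module on symbols $\ket M$. For a vertex $v$, with $m=M_v$, put
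\[
\kappa\ket M=q^{-m}\ket M,\qquad f^+\ket M=q^{-m}\ket{M+v},\qquad f^-\ket M=q^{-m}(1-q^{2m})\ket{M-v}.
\]
Then $f^+\kappa=q\kappa f^+$, $\kappa f^-=qf^-\kappa$, $f^+f^-=q\kappa^2-q$ and $f^-f^+=q^{-1}\kappa^2-q$. Hence
\[
g_v=\begin{pmatrix}f^+&\kappa\\ \kappa&f^-\end{pmatrix}
\]
is a $q$-matrix with determinant $-q$. Name its rows $\mathsf W,\mathsf S$ and its columns $\mathsf N,\mathsf E$. Its six minors, including the empty one, act exactly as in the table, with an extra factor $q^{-m}$. Operators at different vertices commute.

At $v=(a,b)$, label the edges $\mathsf W,\mathsf N$ by $a+b-1$ and the edges $\mathsf S,\mathsf E$ by $a+b$. The edges with label $i\in[2n]$ form a staircase, which we call wire $i$. For $i\le n$ it runs from the west end of row $i$ to the north end of column $i$. The other wires run from the south boundary to the east boundary.

Let $G_v$ be the $2n\times2n$ identity matrix with its diagonal block at $\{a+b-1,a+b\}$ replaced by $g_v$. This is a $q$-matrix. Its minor $D_{H,H'}$ vanishes unless $H$ and $H'$ agree outside the block, and in that case it is the corresponding minor of $g_v$. Form the $q$-matrix
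\[
G=(G_{(n,1)}\cdots G_{(1,1)})\,(G_{(n,2)}\cdots G_{(1,2)})\cdots(G_{(n,n)}\cdots G_{(1,n)}).
\]
Each wire meets its vertices in the order of this product. Expand $D_{I,J}(G)$ by Cauchy--Binet. A contributing chain $I=H_0,H_1,\dots,H_{n^2}=J$ records which wires are occupied between consecutive factors, so it is the same thing as an $(I,J)$-state. Therefore
\begin{equation}\label{fock}
q^{|M|}D_{I,J}(G)\ket M=\sum_Pw(P,M)\ket{P(M)}.
\end{equation}

Let $t_{ab}\in A$ act on $F$ by the $(a,b)$ entry of $G$. We claim that $t^M\ket0=\ket M$. Suppose that $M$ has no member smaller than $v=(a,b)$. An $(\{a\},\{b\})$-state is a single path with east and north steps inside $[a]\times[b]$. In this rectangle $M$ vanishes away from $v$, so any $\mathsf{SE}$ turn gives weight $0$. The only remaining path turns once, at $v$, and has weight $q^{|M|-M_v}$. Thus $t_v\ket M=q^{-M_v}\ket{M+v}$. By definition we also have $t_vt^M=q^{-M_v}t^{M+v}$, and the claim follows by induction on $|M|$.

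So $x\mapsto x\ket0$ is an isomorphism of $A$-modules $A\to F$, and \eqref{fock} is the proposition.
\end{proof}

In particular,
\begin{equation}\label{integral}
q^kD_\la\,y\in A_+\quad\text{for every ladder $\la$ and every $y\in A_+$ homogeneous of degree $k$ in the $t_v$.}
\end{equation}

\begin{proposition}\label{shadow}
For every multisegment $\m\neq0$ we have $q^{|\m'|}D_{\la(\m)}\,t^{\m'}\equiv t^\m$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{pieri} with $M=\m'$. Call a state \emph{good} if it has no vertex of type $\mathsf{WSNE}$, has $\m'_v=0$ at each empty vertex, and has $\m'_v>0$ at each vertex of type $\mathsf{SE}$. At $q=0$, good states have weight $1$ and all others have weight $0$.

In a good state, the edges $\mathsf W$ and $\mathsf N$ determine the type of a vertex. If only $\mathsf W$ is present, the type is $\mathsf{WE}$; if only $\mathsf N$, it is $\mathsf{SN}$; if both, it is $\mathsf{WN}$. If neither is present, it is $\emptyset$ or $\mathsf{SE}$ according as $\m'_v=0$ or not. Sweeping the grid from the north-west corner, we see that there is at most one good state.

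It remains to exhibit a good state $P$ with $P(\m')=\m$. For each layer \eqref{layer} of $\m$, draw its \emph{shadow line}. This path enters row $a_1$ heading east, turns north at each $(a_i,b_i)$, turns east at each $(a_{i+1},b_i)$, and leaves the grid through column $b_r$. Several consecutive turns may take place at the same vertex.

Each vertex of a shadow line is coordinatewise $\le$ some member of its layer. It is therefore $\ll$ some vertex of each earlier line. No two vertices of one line are related by $\ll$, so the lines are vertex-disjoint. They thus form a state $P$, with boundary given by $\la(\m)$ and with no vertex of type $\mathsf{WSNE}$.

At a vertex $v$ there are $\m_v$ turns to the north and $\m'_v$ turns to the east, and these turns alternate. Hence $\m_v-\m'_v$ is $1$ at type $\mathsf{WN}$, is $-1$ at type $\mathsf{SE}$, and is $0$ at the two straight types. At empty vertices $\m_v=\m'_v=0$. So $P$ is good and $P(\m')=\m$.
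\end{proof}

Let $\RSK(\m)=(\la_1,\dots,\la_\omega)$, so that $|\m'|=\sum_{j\ge2}|\la_j|$. Proposition~\ref{shadow} and \eqref{integral} give, by induction on $\omega$,
\begin{equation}\label{bitab}
q^{\sum_{i<j}|\la_j|}\,D_{\la_1}\cdots D_{\la_\omega}\equiv t^\m .
\end{equation}

\section{Passing to the Grothendieck ring}

The dictionary between $A$ and $K$ is well known. We include proofs because the exact powers of $q$ matter. Put $x_{ab}=[L_{(a,b)}]$ for $a<b$, $x_{aa}=1$, and $x_{ab}=0$ for $a>b$. Define a $\Z[q^{\pm1}]$-linear map $\pi$ from the free algebra on the $t_{ab}$ to $K$ by
\[
\pi(t_{a_1b_1}\cdots t_{a_kb_k})=q^{-\#\{i<j\,:\,a_i=b_j\}}\,x_{a_1b_1}\cdots x_{a_kb_k}.
\]
For monomials $y,z$, viewed also as multisets of pairs, we have
\begin{equation}\label{twist}
\pi(yz)=q^{-C(y,z)}\pi(y)\pi(z).
\end{equation}
The exponent depends only on the row indices of $y$ and the column indices of $z$.

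\begin{lemma}\label{pi}
The map $\pi$ descends to $A$. Moreover $\pi(A_+)\subseteq K_+$, and $\pi(t^\m)\equiv[L_\m]$ for every multisegment $\m$.
\end{lemma}

\begin{proof}
The monomials in each $r_j$ have the same row indices and the same column indices. By \eqref{twist}, it therefore suffices to check that $\rho_j:=\pi(r_j)$ vanishes. For this check we allow all indices in $\Z$.

Let $e_i\colon K\to K$ be the restriction operator that removes an initial letter $i$. By \cite[Lemma 2.20, Theorem 3.17]{KL}, we have $e_i(xy)=e_i(x)y+q^{-(\alpha_i,\wt x)}x\,e_i(y)$, and an element of nonzero weight killed by all $e_i$ is zero. Since $e_ix_{ab}=\delta_{b,i+1}x_{ai}$, we get for arbitrary indices
\[
e_i\pi(t_{ab}t_{cd})=\delta_{b,i+1}\,\pi(t_{ai}t_{cd})+\delta_{d,i+1}\,q^{\delta_{b,i}-\delta_{b,i+1}}\,\pi(t_{ab}t_{ci}).
\]
Fix the rows, and regard $\rho_j$ as a function of its columns. For $j\ne2$ this formula gives $e_{b-1}\rho_j(b,d)=\rho_j(b-1,d)$, and $e_{d-1}\rho_j(b,d)=\rho_j(b,d-1)$ if $d>b+1$. For $d=b+1$ it gives
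\[
e_b\rho_3(b,d)=-\rho_2(b),\qquad e_b\rho_4(b,d)=-q^{-1}\rho_2(b),\qquad e_b\rho_2(d)=-\rho_4(b,d)-q\rho_3(b,d).
\]
All other $e_i\rho_j$ are zero. Now induct on the height, which is the sum of the column indices minus the sum of the row indices. In height $\le0$, a monomial maps to $0$ unless both its factors are diagonal. That happens only in $\rho_4(a,c)=1-1=0$. Hence all $\rho_j$ vanish.

If $M$ contains a pair $(a,b)$ with $a>b$, then $\pi(t^M)=0$. Otherwise, in the ordered monomial $t^M$, we have $a_i=b_j$ with $i<j$ exactly when both factors are the same diagonal generator. The resulting power of $q$ cancels the normalization of the diagonal factors. So $\pi(t^M)=[\KR(\n)]$, where $\n$ is $M$ with its diagonal pairs removed. By (P), $[\KR(\n)]\equiv[L_\n]$.
\end{proof}

A simple module $L$ is \emph{real} if $L\circ L$ is simple.

\begin{proposition}\label{classes}
For all ladders $\la,\mathfrak k$ and every multisegment $\m\ne0$:
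\begin{itemize}
\item[(a)] $q^{\sigma(\la,\mathfrak k)}[L_\la][L_{\mathfrak k}]\in K_+$;
\item[(b)] $[\Gamma(\m)]\equiv[L_\m]$;
\item[(c)] $L_\la$ is real.
\end{itemize}
\end{proposition}

\begin{proof}
Duality induces an involution of $K$ that fixes each $[L_\n]$ and satisfies $\bar q=q^{-1}$ and $\overline{xy}=q^{(\wt x,\wt y)}\bar y\bar x$ \cite[Theorem 2.2]{LV}. A bar-invariant element congruent to $[L_\n]$ must equal $[L_\n]$.

If $a\ne c$ and $b\ne d$, then $(\epsilon_a-\epsilon_b,\epsilon_c-\epsilon_d)=-\delta_{ad}-\delta_{cb}$. Hence
\[
\overline{\pi(t_{v_1}\cdots t_{v_k})}=\pi(t_{v_k}\cdots t_{v_1})
\]
whenever the $v_i$ lie in distinct rows and distinct columns. The two expressions in \eqref{minor} now show that $\pi(D_\la)$ is bar-invariant. The first of them also shows that $D_\la\equiv t^\la$. By Lemma~\ref{pi}, $\pi(D_\la)=[L_\la]$.

Now apply $\pi$, using \eqref{twist}, to \eqref{integral} with $y=D_{\mathfrak k}$ and to \eqref{bitab}. This gives (a) and (b).

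Finally, $\RSK(\la+\la)=(\la,\la)$ and $2\sigma(\la,\la)=(\wt L_\la,\wt L_\la)$. So $[\Gamma(\la+\la)]=q^{\sigma(\la,\la)}[L_\la]^2$ is bar-invariant. By (b) it equals $[L_{\la+\la}]$, which proves (c).
\end{proof}

\section{Proof of the Theorem}\label{end}

We recall four general facts. Simple modules, and constituents of modules, are taken with their self-dual grading. The module $L$ is real and $S$ is simple.
\begin{itemize}
\item[(R1)] The head of $L\circ S$ is simple. Write it as $(L\nabla S)\langle-\tL(L,S)\rangle$, with $L\nabla S$ self-dual. The map $S\mapsto L\nabla S$ is injective. \cite[Theorem 3.2, Corollary 3.7]{KKKO1}
\item[(R2)] If $S$ is a constituent of a product $S_1\circ\dots\circ S_k$ of simple modules, then $\tL(L,S)\le\sum_j\tL(L,S_j)$. \cite[Lemma 3.1.5, Proposition 3.2.8]{KKKO2}
\item[(R3)] We have $\tL(L,L\nabla S)=\tL(L,L)+\tL(L,S)$. For every constituent $T$ of the radical of $L\circ S$, the number $\tL(L,T)$ is strictly smaller than this. \cite[Theorem 4.1.1]{KKKO2}
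\item[(R4)] The product of a \emph{normal} sequence of real simple modules has a simple head. A sequence of length one is normal. A longer sequence $(L_1,\dots,L_k)$ is normal if $(L_2,\dots,L_k)$ is normal and $\tL(L_1,H)=\sum_{j\ge2}\tL(L_1,L_j)$, where $H$ is the head of $L_2\circ\dots\circ L_k$ up to shift. \cite[Lemmas 2.6, 2.7]{KK}
\end{itemize}
The sources state (R2)--(R4) for the R-matrix degree $\Lambda$. The versions above are equivalent, because $\Lambda(L,S)=2\tL(L,S)-(\wt L,\wt S)$ \cite[Lemma 3.1.4]{KKKO2} and $\Lambda(L,L)=0$. By (R1) and (P),
\begin{equation}\label{lowest}
q^{\tL(L,S)}[L][S]\equiv[L\nabla S].
\end{equation}

We prove by induction on $\omega$ that $(L_{\la_1},\dots,L_{\la_\omega})$ is normal and that the Theorem holds for $\m$. If $\omega=1$, then $\m=\la_1$ and both claims are clear. For $\omega>1$ put $L=L_{\la_1}$ and $\sigma=\sum_{j\ge2}\sigma(\la_1,\la_j)$, so that $\Gamma(\m)=L\circ\Gamma(\m')\langle\sigma\rangle$.

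\smallskip
\emph{The head.} By (R2) and Proposition~\ref{classes}(a), together with \eqref{lowest}, every constituent $S$ of $\Gamma(\m')$ satisfies
\begin{equation}\label{squeeze}
\tL(L,S)\le\sum_{j\ge2}\tL(L,L_{\la_j})\le\sigma .
\end{equation}
In particular $q^\sigma[L][S]\in K_+$. By Proposition~\ref{classes}(b), $[\Gamma(\m')]-[L_{\m'}]$ is a $q\Z[q]$-combination of these classes $[S]$. Using Proposition~\ref{classes}(b) once more, we get
\[
q^\sigma[L][L_{\m'}]\equiv q^\sigma[L][\Gamma(\m')]=[\Gamma(\m)]\equiv[L_\m].
\]
Comparison with \eqref{lowest} gives
\begin{equation}\label{step}
L\nabla L_{\m'}=L_\m,\qquad \tL(L,L_{\m'})=\sigma .
\end{equation}
These two equalities are, respectively, the Gurevich--Lapid theorem and Gurevich's degree formula.

By induction, $L_{\m'}$ is the head of $\Gamma(\m')$. By \eqref{step}, both inequalities in \eqref{squeeze} are equalities for $S=L_{\m'}$. So (R4) shows that the sequence is normal and that $\Gamma(\m)$ has a simple head. By (P) and Proposition~\ref{classes}(b), this head is $L_\m$, with no shift.

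\smallskip
\emph{The multiplicities.} This last step follows the argument in \cite[\S7]{G}. Let $S$ be a constituent of $\Gamma(\m')$, and let $T$ be a constituent of the radical of $L\circ S$. By (R3), \eqref{squeeze} and \eqref{step},
\[
\tL(L,T)<\tL(L,L)+\sigma=\tL(L,L_\m),
\]
so $T\not\cong L_\m$. By (R1) and \eqref{step}, $L\nabla S\cong L_\m$ exactly when $S\cong L_{\m'}$. Since convolution is exact, the ungraded multiplicity of $L_\m$ in $\Gamma(\m)$ equals that of $L_{\m'}$ in $\Gamma(\m')$, which is $1$. By Proposition~\ref{classes}(b), all other graded multiplicities lie in $q\Z_{\ge0}[q]$. \qed

\end{document}
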